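# The spinor representation of surfaces by cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamberov's representation theorem says that the square of a nowhere vanishing spinor is closed exactly when the spinor solves a Dirac equation with real potential. The potential is then the mean curvature half-density, and every immersed oriented surface in $\mathbb R^3$ arises in this way. We prove the integrability criterion and the curvature formula together, by differentiating a square once and cancelling a factor. The Gauss map is never differentiated, and no connection is used.

## 1. The theorem

All objects are smooth, and $M$ is connected. We identify $\mathbb R^3$ with $\operatorname{Im}\mathbb H$, so that $vw=-\langle v,w\rangle+v\times w$, and we put $\mathbb C=\mathbb R+\mathbb Ri$.

On a Riemann surface, $*$ denotes composition of a one-form with the complex structure. In a holomorphic coordinate $z=x+iy$,
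$$*(a\,dx+b\,dy)=b\,dx-a\,dy .$$
A *half-density* is locally $u|dz|$ with $u$ real, and $|dz|^2$ is identified with $dx\wedge dy$. For an immersion with positive unit normal $N$ and area element $dA$, we choose the sign of the mean curvature $H$ so that the unit sphere with outward normal has $H=1$. The *mean curvature half-density* is $H\sqrt{dA}$.

We use the definitions of [K, §2]. A *spinor bundle* is a right quaternionic line bundle $\Sigma\to M$ with an $\mathbb H$-linear endomorphism $J$, $J^2=-1$, and a biadditive pairing $\Sigma\times\Sigma\to T^*M\otimes\mathbb H$. The pairing is nonzero on each fibre and satisfies
$$(\phi\lambda,\psi\mu)=\bar\lambda(\phi,\psi)\mu,\qquad *(\phi,\psi)=(J\phi,\psi)=(\phi,J\psi). \tag{1}$$
Isomorphisms of spinor bundles preserve $J$ and the pairing. A spinor $\sigma$ is *positive* if $J\sigma=\sigma i$.

Write $|\psi|^2$ for the half-density $|(\psi,\psi)(\partial_x)|\,|dz|$. The *Clifford product* of $\psi\ne0$ with an $\mathbb H$-valued one-form $\alpha$ is
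$$\psi\cdot\alpha=-\psi\,\frac{(\psi,\psi)\wedge\alpha}{|\psi|^2},$$
and $0\cdot\alpha=0$. This product is not written out in [K]; §5 shows that our normalization is forced.

The *conformal Dirac operator* $D$ is the local linear operator from spinors to half-density valued spinors with these two properties:

* $D(\psi\mu)=(D\psi)\mu+\psi\cdot d\mu$ for $\mathbb H$-valued functions $\mu$;
* $D\sigma=0$ for every positive local section $\sigma$ such that $(\sigma,\sigma)$ is closed.

We verify its existence and uniqueness in §3. A section $\psi$ is a *Dirac spinor generating $U$* if $D\psi=U\psi$ for the half-density $U$.

**Theorem** ([K, Theorem 7]).

**(a)** *Let $\psi$ be a nowhere vanishing section of a spinor bundle over a Riemann surface $M$. Then $(\psi,\psi)$ is closed if and only if $\psi$ is a Dirac spinor.*

**(b)** *If $M$ is simply connected and $\psi$ is a nowhere vanishing Dirac spinor generating $U$, then $F=\int(\psi,\psi)$ is a conformal immersion with $H\sqrt{dA}=U$.*

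**(c)** *Let $F:M\to\mathbb R^3$ be an immersion of an oriented surface, and give $M$ the induced conformal structure. Up to isomorphism, there is exactly one spinor bundle having a section $\psi$ with $(\psi,\psi)=dF$. It has exactly two such sections, $\pm\psi$. Both are Dirac spinors generating $H\sqrt{dA}$.*

## 2. Earlier proofs, and what is new

The representation has roots in work of Eisenhart, Kenmotsu, Abresch and Sullivan; see [T, §2.1] for the history. Its Dirac form was developed by Bobenko [B], Konopelchenko [Ko], Taimanov, and Kusner and Schmitt [KS]. The paper [K] announces the version above without proof. The proofs I know are of four kinds.

1. **In components** ([KS, Theorems 3 and 4], [T, §2.1]). One writes $F_z$ as three quadratic expressions in two complex functions. The three equations $\operatorname{Im}F_{z\bar z}=0$ are converted into the Dirac system, and a further calculation identifies the potential. Both accounts leave most of this algebra to the reader.

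2. **By spin geometry** (Friedrich [F]). One direction uses the spin connection and the spinorial Gauss formula. The other recovers the whole shape operator from the spinor.

3. **By spin transformations** (Kamberov, Pedit and Pinkall [KPP, §2]). This is the shortest earlier argument I know. It works relative to a reference immersion $f$ and has two stages. Differentiating $\bar\lambda\,df\,\lambda$ shows quickly that some real potential exists. To identify that potential, one splits $dN$ into conformal and anticonformal parts, differentiates the new normal $\lambda^{-1}N\lambda$, takes the conformal part, and substitutes the Dirac equation.

4. **By quaternionic holomorphic structures** (Pedit and Pinkall [PP]; Chern, Knöppel, Pedit, Pinkall and Schröder [CKPPS, §§2–3]). This is the intrinsic setting of the Theorem. The proof in [CKPPS] identifies a bundle of antilinear endomorphism-valued forms with complex half-densities. It then classifies the holomorphic structures compatible with the pairing, and quotes the value of the potential from earlier work.

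**What is new** is the argument of §4.1–4.2. The imaginary part of the pairing is a *commutative product without zero divisors*. By commutativity, the derivative of the square of a spinor is twice the product of the spinor and its derivative. Since there are no zero divisors, the first factor can be cancelled.

The result is a single identity, (7). Its left side vanishes exactly when the Dirac equation holds. On its right side, the $dy$-coefficient expresses closedness and the $dx$-coefficient expresses $U=H\sqrt{dA}$. So the second stage of proof 3 disappears, as do the component algebra of proof 1 and the machinery of proofs 2 and 4. The only curvature fact needed is Beltrami's formula for $F_{xx}+F_{yy}$, whose short proof is included.

Viewing $F_z$ as a square is classical. That the Dirac equation encodes both closedness and Beltrami's formula also appears in [T, §2.3]. The local frames in §3 are standard, and the model bundle in §4.3 comes from [K]. I prove what is needed about them, so that no result of [K] is assumed. As in [K], statement (c) presupposes the existence of isothermal coordinates, which makes $M$ a Riemann surface.

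## 3. The definitions in coordinates

**A frame.** Near any point of a holomorphic chart there is a positive section $\sigma$ with
$$(\sigma,\sigma)=k\,dz=k\,dx+j\,dy. \tag{2}$$

Indeed, the positive spinors form the $+1$-eigenbundle of the involution $\phi\mapsto-(J\phi)i$. Right multiplication by $j$ exchanges the two eigenbundles, so there is a nowhere vanishing positive local section $\tau$. By (1), the nowhere vanishing form $\theta=(\tau,\tau)$ satisfies $*\theta=-i\theta=\theta i$. Hence $\theta$ takes values in $k\mathbb C$ and equals $k\,h\,dz$, with $h$ complex and nowhere zero. For complex $g$ we have $(\tau g,\tau g)=k\,g^2h\,dz$. Take $\sigma=\tau h^{-1/2}$, using a local square root.

Two such frames satisfy $\sigma_\alpha=\sigma_\beta g$ with $g$ complex and $g^2=dz_\alpha/dz_\beta$. Conversely, given frames related in this way, (2) and $J\sigma=\sigma i$ define the pairing and $J$ consistently. This recovers the description of spinor bundles by transition functions in [K].

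**The square.** For $\psi=\sigma\lambda$ with $\lambda\ne0$,
$$\omega:=(\psi,\psi)=a\,dx+b\,dy,\qquad a=\bar\lambda k\lambda,\quad b=\bar\lambda j\lambda .$$
The map $v\mapsto\lambda^{-1}v\lambda$ is a rotation of $\mathbb R^3$, and $k\times j=-i$. Thus $\omega$ is $\mathbb R^3$-valued, injective and conformal:
$$a\perp b,\qquad |a|=|b|=|\lambda|^2,\qquad N:=\frac{a\times b}{|a\times b|}=-\lambda^{-1}i\lambda. \tag{3}$$
In particular $|\psi|^2=|\lambda|^2|dz|$ is the square root of the area element induced by $\omega$.

**The operator.** Substitution in the definition of the Clifford product gives
$$(\sigma\lambda)\cdot(p\,dx+q\,dy)=\sigma j(\lambda p+i\lambda q)\,|dz|.$$
Since $k\,dz$ is closed, the two defining properties of $D$ force
$$D(\sigma\lambda)=\sigma j(\lambda_x+i\lambda_y)\,|dz|. \tag{4}$$

Conversely, (4) has the first property by the product rule. For the second, a positive section is $\sigma g$ with $g$ complex, and its square $k\,g^2dz$ is closed exactly when $g\,g_{\bar z}=0$. This forces $g_{\bar z}=0$, since $g$ would vanish identically on the open set where $g_{\bar z}\neq0$. So (4) annihilates $\sigma g$. By uniqueness, the local operators (4) agree on overlaps and define $D$ on $M$.

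For $U=u|dz|$, the equation $D\psi=U\psi$ therefore reads
$$\lambda_x+i\lambda_y+uj\lambda=0. \tag{5}$$

## 4. Proof of the Theorem

### 4.1. A product with cancellation

For $\lambda,\mu\in\mathbb H$, define the real-bilinear product
$$\lambda\bullet\mu=\operatorname{Im}(\bar\lambda\,k\,dz\,\mu)=\operatorname{Im}(\bar\lambda k\mu)\,dx+\operatorname{Im}(\bar\lambda j\mu)\,dy .$$
Thus $\omega=\lambda\bullet\lambda$.

**Lemma.** *Let $\lambda\neq0$. Then:*

1. $\lambda\bullet\mu=\mu\bullet\lambda$;
2. $\lambda\bullet(i\mu)=*(\lambda\bullet\mu)$;
3. $\lambda\bullet(j\lambda)=|\lambda|^2N\,dx$;
4. $\lambda\bullet\mu=0$ *only if* $\mu=0$.

*Proof.*

1. For imaginary $v$ we have $\bar\mu v\lambda=-\overline{\bar\lambda v\mu}$, and $\operatorname{Im}(-\bar q)=\operatorname{Im}q$.
2. This is $*dz=dz\,i$.
3. The coefficients are $\operatorname{Im}(-\bar\lambda i\lambda)=|\lambda|^2N$ and $\operatorname{Im}(-|\lambda|^2)=0$.
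4. If $\mu\neq0$, then $\bar\lambda k\mu$ and $\bar\lambda j\mu$ are linearly independent over $\mathbb R$, so they are not both real. ∎

### 4.2. Parts (a) and (b)

Beltrami's formula for a conformal immersion $F$ is
$$F_{xx}+F_{yy}=-2H\,|F_x|^2N. \tag{6}$$
Its normal component is the definition of $H$. Its tangential component vanishes because
$$\langle F_{xx}+F_{yy},F_x\rangle=\tfrac12\big(|F_x|^2-|F_y|^2\big)_x+\langle F_x,F_y\rangle_y=0,$$
and likewise with $x$ and $y$ exchanged.

Now let $\psi=\sigma\lambda$ be nowhere vanishing. Differentiate the coefficients of $\omega=\lambda\bullet\lambda$. By parts 1 and 2 of the Lemma,
$$\omega_x+*\omega_y=2\,\lambda\bullet(\lambda_x+i\lambda_y).$$
Adding $2u$ times part 3 gives, for any real function $u$,
$$\boxed{\;2\,\lambda\bullet(\lambda_x+i\lambda_y+uj\lambda)=\big(a_x+b_y+2u|\lambda|^2N\big)\,dx+(b_x-a_y)\,dy.\;} \tag{7}$$

By part 4, the left side vanishes exactly when the Dirac equation (5) holds.

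On the right, the $dy$-coefficient vanishes exactly when $\omega$ is closed. In that case $\omega=dF$ locally, and $F$ is a conformal immersion by (3). Then $a_x+b_y=F_{xx}+F_{yy}$, so by (6) the $dx$-coefficient equals
$$2|\lambda|^2\big(u-H|\lambda|^2\big)N .$$
Since $\sqrt{dA}=|\lambda|^2|dz|$, we have proved that for every half-density $U$,
$$D\psi=U\psi\quad\Longleftrightarrow\quad d(\psi,\psi)=0\ \text{ and }\ U=H\sqrt{dA}. \tag{8}$$

When $\omega$ is closed, its local primitives differ by translations, so $H\sqrt{dA}$ is a smooth half-density on all of $M$. Hence (8) gives both directions of (a). If $M$ is simply connected, the primitive is global, and (3) and (8) give (b).

### 4.3. Part (c)

*Existence.* For the induced conformal structure, $*dF=N\,dF=-dF\,N$. Therefore
$$\Sigma=M\times\mathbb H,\qquad(\lambda,\mu)=\bar\lambda\,dF\,\mu,\qquad J\lambda=-N\lambda$$
satisfies (1) and is a spinor bundle. The constant sections $\pm1$ have square $dF$. By (8), they are Dirac spinors generating $H\sqrt{dA}$.

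*Exactly two roots.* Suppose $\bar\lambda\,dF\,\lambda=dF$. Taking norms gives $|\lambda|=1$, so $\lambda$ commutes with $F_x$ and $F_y$. These generate $\mathbb H$ as a real algebra, so $\lambda$ is real and equals $\pm1$. The sign is constant because $M$ is connected.

*Uniqueness of the bundle.* Suppose a spinor bundle $\Sigma'$ has a section $\psi'$ with $(\psi',\psi')=dF$. Then $\psi'$ vanishes nowhere, and $\lambda\mapsto\psi'\lambda$ is a bundle isomorphism $\Sigma\to\Sigma'$ preserving the pairings. It also preserves $J$, because the pairing is nondegenerate and determines $J$ through $(\phi,J\psi)=*(\phi,\psi)$. ∎

## 5. The normalization is forced

This remark is not used in the proof. It shows that nothing was lost by fixing a formula for the Clifford product.

Let $D'$ be any real-linear first-order differential operator for which (a) and (b) hold on open subsets of $M$. Take a frame (2) and centre $z$ at a given point. For $c\in\mathbb H\setminus\{0\}$, the functions
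$$c,\qquad(1+z)c,\qquad e^{-jx}c$$
are nonzero near $0$ and solve (5) with $u=0,0,1$ respectively. The corresponding spinors have closed squares, so both $D$ and $D'$ multiply them by $H\sqrt{dA}$. Their first jets $(\lambda,\lambda_x,\lambda_y)$ at $0$ are
$$(c,0,0),\qquad(c,c,ic),\qquad(c,-jc,0),$$
and these span $\mathbb H^3$ over $\mathbb R$. Hence $D'=D$. The opposite sign convention for $H$ reverses the signs of the Clifford product and of $D$.

## References

Section and theorem numbers refer to the arXiv versions.

[B] A. I. Bobenko, *Surfaces in terms of 2 by 2 matrices. Old and new integrable cases*, in Harmonic Maps and Integrable Systems, Vieweg, 1994.

[CKPPS] A. Chern, F. Knöppel, F. Pedit, U. Pinkall and P. Schröder, *Finding conformal and isometric immersions of surfaces*, arXiv:1901.09432.

[F] T. Friedrich, *On the spinor representation of surfaces in Euclidean 3-space*, J. Geom. Phys. 28 (1998), 143–157; arXiv:dg-ga/9712021.

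[K] G. Kamberov, *Prescribing mean curvature: existence and uniqueness problems*, Electron. Res. Announc. Amer. Math. Soc. 4 (1998), 4–11; arXiv:dg-ga/9711009.

[KPP] G. Kamberov, F. Pedit and U. Pinkall, *Bonnet pairs and isothermic surfaces*, Duke Math. J. 92 (1998), 637–644; arXiv:dg-ga/9610006.

[Ko] B. G. Konopelchenko, *Induced surfaces and their integrable dynamics*, Stud. Appl. Math. 96 (1996), 9–51.

[KS] R. Kusner and N. Schmitt, *The spinor representation of surfaces in space*, arXiv:dg-ga/9610005.

[PP] F. Pedit and U. Pinkall, *Quaternionic analysis on Riemann surfaces and differential geometry*, Doc. Math., Extra Vol. ICM 1998, II, 389–400.

[T] I. A. Taimanov, *Two-dimensional Dirac operator and surface theory*, arXiv:math/0512543.
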